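\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Perfect matchings, arithmetic modulo 4, and two polynomial deck
reconstruction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thatte showed that the characteristic polynomials of the induced proper
subgraphs of a graph determine its characteristic polynomial, provided the
graph has a vertex of degree 1. It is proved that this proviso can be dropped
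for every graph of even order $n\geq 4$, and an explicit formula is given. The
number of hamiltonian cycles is determined as well. It is then proved that,
for orders of both parities, almost every graph is determined up to isomorphism
by the characteristic polynomials of its $n$ vertex deleted subgraphs alone.
In particular, the polynomial reconstruction problem of Cvetkovi\'c and Gutman
has an affirmative answer for almost all graphs.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Suppose that each induced proper subgraph of a graph is replaced by its
characteristic polynomial, and that we are not told which subgraph is contained
in which. Can the characteristic polynomial of the graph be recovered? The
obstacle is the number of hamiltonian cycles, and Thatte \cite{thatte2005}
answered the question when a vertex of degree 1 shows this number to be zero.
In this paper we count the hamiltonian cycles of an arbitrary graph of even
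order from the same data. We then keep only the polynomials of the vertex deleted
subgraphs, and show that they almost always determine the graph itself.

\subsection{Notation}
Graphs are finite and simple. The graph $G$ has vertex set $VG$, edge set $EG$,
$n\geq 3$ vertices, $e(G)$ edges and adjacency matrix $A=(a_{uv})$. The subgraph
induced by $S\subseteq VG$ is $G_S$. We write
\[
P(G;\lambda)=\det(\lambda I-A)=\sum_{i=0}^n c_i(G)\lambda^{n-i},
\qquad \tau_k(G)=\tr A^k ,
\]
so that $e(G)=-c_2(G)$. The numbers of hamiltonian cycles and of perfect
matchings are $ham(G)$ and $pm(G)$. A graph $F$ is {\em elementary} if each
component is a cycle or a $K_2$, and then $cyc(F)$ is its number of cycles. The
all-ones vector is $\one$. The {\em polynomial deck} of $G$ is the multiset
$\{P(G-u;\lambda)\mid u\in VG\}$, and the {\em complete polynomial deck} is the
multiset $\PD(G)=\{P(G_S;\lambda)\mid S\subsetneq VG\}$.

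\subsection{The polynomial reconstruction problem}
Tutte \cite{tutte1979} proved that the vertex deleted subgraphs of $G$ determine
$P(G;\lambda)$ and $ham(G)$, and Kocay \cite{kocay1981} simplified the proof.
Cvetkovi\'c and Gutman \cite{gut-cve1975} asked whether the polynomial deck
suffices to determine $P(G;\lambda)$. This is open. It is known for regular
graphs, trees, unicyclic graphs and some other special families; see the survey
\cite{sci-sta2023}. Spier \cite{spier2025} recently added a further family, and
proved that the polynomial deck determines $P(G;\lambda)$ modulo 4 when $n$ is
even.

More is known when the deck is enlarged. Hagos \cite{hagos2000} reconstructed
$P(G;\lambda)$ from the pairs $(P(G-u;\lambda),P(\bar G-u;\lambda))$, and Spier
\cite{spier2025} showed that almost all graphs can be efficiently reconstructed
from these pairs. Xiang \cite{xiang2026} has proved that almost all graphs are
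determined by $P(G;\lambda)$ together with $P(\bar G;\lambda)$. These results use
the spectra of complements, which are not part of either deck considered here.
Thatte \cite[Theorem 3.12]{thatte2005} computed $P(G;\lambda)$ and $ham(G)$ from
the incidence matrix of the induced subgraphs of $G$. Without the incidences he
obtained the following result, of which we know no later extension.

\begin{thm}[{\cite[Theorem 4.4]{thatte2005}}]
\label{thm-thatte}
The deck $\PD(G)$ determines the number of spanning elementary subgraphs of each
type other than the cycle. If $G$ has a vertex of degree $1$, then $\PD(G)$
determines $P(G;\lambda)$.
\end{thm}

\subsection{Reconstruction of the characteristic polynomial}
We prove two theorems.
\begin{enumerate}
\item For every graph of even order $n\geq4$, the deck $\PD(G)$ determines
$P(G;\lambda)$ and $ham(G)$ (Theorem~\ref{thm-even}).
\item All but a fraction $2^{-\Omega(n^{1/4})}$ of the labelled graphs on $n$
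vertices are determined up to isomorphism by their polynomial decks
(Theorem~\ref{thm-almost}).
\end{enumerate}
Thus the degree hypothesis of Theorem~\ref{thm-thatte} is removed for all graphs
of even order, and for almost all graphs of odd order. We have not been able to
remove it for all graphs of odd order.

The first theorem is proved in Section~\ref{sec-complete}. For the second, we
show in Section~\ref{sec-mod4} that a graph which is not determined by its
polynomial deck has one of a few special structures over $\F_2$. In
Section~\ref{sec-random} we show that these structures are rare. The two lemmas
below collect classical facts.

\begin{lem}
\label{lem-haf}
Let $M$ be a symmetric $n\times n$ matrix over $\Z[\lambda]$ with zero diagonal.
For a spanning elementary subgraph $F$ of $K_n$, let $M_F$ be the product of the
entries of $M$ on the edges of $F$, the edges of $K_2$ components being taken
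twice. If $n$ is odd, then $\det M\equiv0\pmod 2$. If $n$ is even, then
\begin{equation}
\label{eq-haf}
(\haf M)^2=\sum_{F\text{ without odd cycles}}2^{cyc(F)}M_F,
\qquad \det M\equiv(-1)^{n/2}(\haf M)^2 \pmod 4 .
\end{equation}
Here $\haf M$ is the sum over perfect matchings of the product of the
corresponding entries, so that $\haf A=pm(G)$.
\end{lem}
\begin{proof}
The union of two perfect matchings is an elementary graph $F$ without odd
cycles, and each such $F$ arises from $2^{cyc(F)}$ ordered pairs. The other
assertions follow by comparison with the expansion
$\det M=\sum_F(-1)^{n-comp(F)}2^{cyc(F)}M_F$, where $comp(F)$ is the number of
components. Note that if $n$ is even and $F$ has just one cycle, then that cycle
is even.
\end{proof}

\begin{lem}[see \cite{godsil1993}]
\label{lem-basic}
Write $P=P(G;\lambda)$ and $P_u=P(G-u;\lambda)$. For $u\neq v$, let $Q_{uv}$ be
the $uv$ entry of $\adj(\lambda I-A)$. Then
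\[
P'=\sum_u P_u,\qquad \frac{P_u}{P}=\sum_{k\geq0}\frac{(A^k)_{uu}}{\lambda^{k+1}},
\qquad P_uP_v-Q_{uv}^2=P\cdot P(G-u-v;\lambda).
\]
\end{lem}

By the first identity, the polynomial deck determines $c_i(G)$ for all $i<n$.
The last identity is Jacobi's.

\section{Computing $P(G;\lambda)$ from $\PD(G)$}
\label{sec-complete}
We begin with Thatte's use of M\"obius inversion, applied to closed walks
instead of coefficients. For this section we put $C_2=K_2$.

\begin{lem}
\label{lem-cover}
Let $k_1,\ldots,k_j\geq 2$ have sum $n$. Then
\begin{equation}
\label{eq-cover}
\sum_{S\subseteq VG}(-1)^{n-|S|}\prod_{i=1}^j\frac{\tau_{k_i}(G_S)}{k_i}
=\sum_{(F_1,\ldots,F_j)}2^{cyc(F_1\cup\cdots\cup F_j)},
\end{equation}
where the summation on the right is over the tuples of vertex disjoint subgraphs
of $G$ with $F_i\cong C_{k_i}$.
\end{lem}
\begin{proof}
By inclusion and exclusion, $\sum_S(-1)^{n-|S|}\prod_i\tau_{k_i}(G_S)$ counts the
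tuples of closed walks, of lengths $k_1,\ldots,k_j$, that together visit every
vertex. The total length is $n$, so each vertex is visited exactly once. A cycle
of length $k\geq3$ carries $2k$ such walks, and an edge carries 2.
\end{proof}

Two special cases are
\begin{align}
ham(G)&=\frac1{2n}\sum_{S\subseteq VG}(-1)^{n-|S|}\tau_n(G_S),\label{eq-ham}\\
pm(G)&=\frac1{(n/2)!}\sum_{S\subseteq VG}(-1)^{|S|}e(G_S)^{n/2}
\qquad(n\text{ even}).\label{eq-pm}
\end{align}
By Newton's identities, $\tau_n(G)+nc_n(G)$ is a polynomial in
$c_1(G),\ldots,c_{n-1}(G)$. So Equation~(\ref{eq-ham}) shows that, given
$\PD(G)$, each of $ham(G)$ and $c_n(G)$ determines the other. A second relation
is needed, and we get it by squaring Equation~(\ref{eq-pm}).

\begin{defn}
For a graph $X$, let $D_X(t)=\sum_i c_i(X)t^i$, and let $a_n(X)$ be the
coefficient of $t^n$ in $\bigl(D_X(t)D_X(-t)\bigr)^{-1/2}$. Let $a_n^*(G)$ be
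defined like $a_n(G)$, but with $c_n(G)$ replaced by 0.
\end{defn}

\begin{lem}
\label{lem-square}
If $n$ is even, then $\sum_{S\subseteq VG}(-1)^{|S|}a_n(G_S)=pm(G)^2$.
\end{lem}
\begin{proof}
Since $-\log D_X(t)=\sum_{k\geq1}\tau_k(X)t^k/k$, we have
\[
\bigl(D_X(t)D_X(-t)\bigr)^{-1/2}=\exp\sum_{k\text{ even}}\frac{\tau_k(X)t^k}{k},
\qquad
a_n(X)=\sum_{j}\frac1{j!}\sum_{\substack{k_1+\cdots+k_j=n\\ k_i\geq 2\text{ even}}}
\ \prod_{i=1}^j\frac{\tau_{k_i}(X)}{k_i}.
\]
Apply Lemma~\ref{lem-cover} to each term. The factor $1/j!$ cancels the orderings
of the components. The result is the sum of $2^{cyc(F)}$ over the spanning
elementary subgraphs $F$ of $G$ without odd cycles. This is $pm(G)^2$ by
Lemma~\ref{lem-haf}.
\end{proof}

Lemma~\ref{lem-square} is of the same kind as the power trace formula for
hafnians in \cite{bgq2019}. What matters here is that $c_n(G)$ occurs in it, but
does not occur in Equation~(\ref{eq-pm}).

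\begin{thm}
\label{thm-even}
Let $G$ be any graph of even order $n\geq 4$. Then $P(G;\lambda)$ and $ham(G)$
are reconstructible from $\PD(G)$. Explicitly,
\begin{equation}
\label{eq-main}
c_n(G)=a_n^*(G)+\sum_{S\subsetneq VG}(-1)^{|S|}a_n(G_S)
-\Biggl(\frac1{(n/2)!}\sum_{S\subseteq VG}(-1)^{|S|}e(G_S)^{n/2}\Biggr)^{2}.
\end{equation}
\end{thm}
\begin{proof}
As $n$ is even, $c_n(G)$ contributes $2c_n(G)t^n$ to $D_G(t)D_G(-t)$, and
otherwise only terms of higher degree. Hence $a_n(G)=a_n^*(G)-c_n(G)$.
Equation~(\ref{eq-main}) now follows from Lemma~\ref{lem-square} and
Equation~(\ref{eq-pm}).

For $S\subsetneq VG$, the numbers $|S|$, $e(G_S)$ and $a_n(G_S)$ are read from
$P(G_S;\lambda)$. The numbers $a_n^*(G)$ and $e(G)=-c_2(G)$ depend only on the
coefficients $c_i(G)$ with $i<n$, which are known by Lemma~\ref{lem-basic}. So
$\PD(G)$ determines $P(G;\lambda)$, and then Equation~(\ref{eq-ham}) gives
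$ham(G)$.
\end{proof}

For example, for $K_4$ the formula reads $c_4=36+(-4\cdot 9+6\cdot1)-3^2=-3$.

\medskip
\noindent{\bf Remark.} The theorem fails for $n=2$. It also fails for signed
graphs, since changing the sign of one edge of a cycle changes $c_n$ but not the
complete polynomial deck. The proof uses $a_{uv}^2=a_{uv}$ in
Equation~(\ref{eq-pm}).

\section{The polynomial deck modulo 4}
\label{sec-mod4}
From now on only the polynomial deck is given. Call a graph $H$ on the vertex set
$VG$ a {\em mate} of $G$ if $P(H-u;\lambda)=P(G-u;\lambda)$ for every $u$. Any
graph with the same polynomial deck as $G$ is isomorphic to a mate of $G$.
Throughout this section $H$ is a mate of $G$ with adjacency matrix $B$. We write
$P=P(G;\lambda)$, so that
\[
P(H;\lambda)=P+c
\]
for an integer $c$. We want to show that $4\mid c$, and then that
$A\equiv B\pmod 2$, which means that $H=G$.

The main tool is Jacobi's identity. Its use to recover $A$ when $P$ is known and
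irreducible goes back to Tutte \cite{tutte1979} and to Godsil and McKay
\cite{god-mck1981}. We use it modulo 4, with $c$ unknown and with no
irreducibility assumption.

Let $\varepsilon\in\{0,1\}$ have the parity of $n$. By Lemma~\ref{lem-haf},
$c_i(G)$ is even for odd $i$. Hence we can write
\begin{equation}
\label{eq-phi}
P=\lambda^\varepsilon\varphi^2+2\psi,\qquad \varphi,\psi\in\Z[\lambda],
\end{equation}
with $\varphi$ monic of degree $\lfloor n/2\rfloor$. The reductions of $\varphi$
and $\psi$ modulo 2 depend only on $G$. We denote them by the same letters, and
all statements about their factors refer to $\F_2[\lambda]$. Put
\[
\gamma=\gcd(\varphi,\psi)\in\F_2[\lambda].
\]
The polynomial $\varphi$ is familiar from Wang's work on the generalised spectrum
\cite{wang2017}. The definition of $\gamma$ is modelled on Dedekind's criterion
for maximal orders.

\subsection{Linear algebra in characteristic 2}
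A subspace $Y\subseteq\F_2^n$ is {\em isotropic} if $Y\subseteq Y^\perp$, and
{\em nondegenerate} if $Y\cap Y^\perp=0$, for the standard inner product.
{\em Invariant} means $A$-invariant. Over any field of characteristic 2 we have
$y\cdot Ay=0$ and $y\cdot y=(\one\cdot y)^2$. The quadratic form
$q_A(y)=\sum_{u<v}a_{uv}y_uy_v$ on $\F_2^n$ satisfies
$q_A(y+z)=q_A(y)+q_A(z)+y\cdot Az$.

Let $\pi\neq\lambda$ be an irreducible polynomial of degree $k$ over $\F_2$, and
let $\theta$ be the class of $\lambda$ in $\F_\pi=\F_2[\lambda]/(\pi)$. A vector
$f\in\F_\pi^n$ is uniquely $\sum_{a<k}\theta^ay_a$ with $y_a\in\F_2^n$. We call
the $y_a$ its {\em components}. They span the same space over $\F_\pi$ as the $k$
Galois conjugates of $f$.

\begin{lem}
\label{lem-eigen}
If $f\neq0$ and $Af=\theta f$, then the components of $f$ form a basis of an
isotropic invariant subspace, on which $A$ has characteristic polynomial $\pi$.
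\end{lem}
\begin{proof}
The conjugates of $f$ are eigenvectors for the $k$ distinct roots of $\pi$, so
they are independent and pairwise orthogonal. Also
$\theta\, f\cdot f=f\cdot Af=0$, and $\theta\ne0$.
\end{proof}

Fix a monic lift of $\pi$ to $\Z[\lambda]$, and let $\hat\theta$ be the class of
$\lambda$ in $\cO=\Z[\lambda]/(4,\pi)$. This is a local ring with ideals $\cO$,
$2\cO$, $0$ and residue field $\F_\pi$. By Equation~(\ref{eq-phi}),
\begin{equation}
\label{eq-galois}
\det(\hat\theta I-A)=2\psi(\hat\theta)\quad\text{in }\cO,\qquad
\text{whenever }\pi\mid\varphi .
\end{equation}

\begin{lem}
\label{lem-gamma}
To each isotropic subspace $Y$, and each linear map $T:Y\to Y$ with irreducible
characteristic polynomial other than $\lambda$, one can assign a function
$\ell_{Y,T}:Y\to\F_2$, independent of $G$, so that the following holds. If an
irreducible $\pi\neq\lambda$ divides $\gamma$, then there is such a pair $(Y,T)$
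with characteristic polynomial $\pi$ for which $A|_Y=T$ and $q_A|_Y=\ell_{Y,T}$.
\end{lem}
\begin{proof}
Let $M=\hat\theta I-A$. For $f$ in the kernel of $M$ modulo 2, with a lift
$\hat f\in\cO^n$, the element $\mu(f)=\hat f\cdot M\hat f$ of $2\cO$ does not
depend on the lift. Identifying $2\cO$ with $\F_\pi$, we have
$\mu(\alpha f+\beta f')=\alpha^2\mu(f)+\beta^2\mu(f')$.

Suppose that $\pi\mid\gamma$. We claim that $\mu(f)=0$ for some $f\neq0$. If the
kernel has dimension at least 2, this holds because every element of $\F_\pi$ is
a square. Otherwise $M$ has Smith form $\mathrm{diag}(1,\ldots,1,d)$ over $\cO$,
and $d=0$ by Equation~(\ref{eq-galois}). So $M\hat f=0$ for some $\hat f$ that is
non-zero modulo 2. This proves the claim.

Let $Y$ be the span of the components of $f$, and let $T=A|_Y$. The pair $(Y,T)$
determines $f$ up to a scalar, so we may take $f$ to be a vector chosen in
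advance for this pair. Regard its components $y_a$ as $(0,1)$-vectors, and let
$\hat f=\sum_a\hat\theta^ay_a$. Since $Y$ is isotropic and invariant,
$y_a\cdot Ay_b$ is even for all $a,b$. So the equation $\mu(f)=0$ reads
\[
2\sum_{a<k}\hat\theta^{2a}q_A(y_a)=\hat\theta\,\hat f\cdot\hat f .
\]
The right side does not involve $A$, and the elements $\theta^{2a}$ form a basis
of $\F_\pi$ over $\F_2$. So $(Y,T)$ determines every $q_A(y_a)$. As $q_A$ is
additive on $Y$, it determines $q_A|_Y$.
\end{proof}

\subsection{The constant term}
Spier \cite[Corollary 10]{spier2025} proved that $4\mid c$ whenever $n$ is even.
We need only the following special case, for which we give a short proof.

\begin{lem}
\label{lem-c-even}
Suppose that $n$ is even, and that $\varphi$ modulo $2$ contains a monomial
$\lambda^{2i}$ with $i\geq1$. Then $4\mid c$.
\end{lem}
\begin{proof}
Let $N_m(G)=\one\cdot A^m\one$. These numbers are even, since $N_0=n$,
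$N_{2j}\equiv N_j\pmod2$, and $N_{2j+1}=y\cdot Ay$ for $y=A^j\one$. The matrix
$M=\lambda I-A-\lambda\one\one^T$ has zero diagonal, and
$\det M=P\,(1-\sum_m N_m(G)\lambda^{-m})$. By Equation~(\ref{eq-haf}), we get
first $\haf M\equiv\varphi\pmod2$, and then
\[
1-\sum_{m\geq0}N_m(G)\lambda^{-m}\equiv(-1)^{n/2}\varphi^2/P\pmod 4 .
\]
Suppose that $c$ is odd. Then the same congruence holds for $H$, with $\varphi+1$
and $P+c$ in place of $\varphi$ and $P$. Therefore
\[
\sum_{m\geq0}\bigl(N_m(H)-N_m(G)\bigr)\lambda^{-m}
\equiv 2\varphi/P+O(\lambda^{-n})\pmod4 .
\]
Take $i$ as large as possible, and put $m=n-2i<n$. Modulo 2, the series $1/P$
contains only even powers of $\lambda$, so the coefficient of $\lambda^{-m}$ in
$\varphi/P$ is odd. Hence $N_m(H)\not\equiv N_m(G)\pmod 4$.

On the other hand, $N_m(G)=\sum_u(A^{m/2}\one)_u^2$ and
$(A^{m/2}\one)_u\equiv(A^m)_{uu}\pmod2$. By Lemma~\ref{lem-basic},
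$(A^m)_{uu}=(B^m)_{uu}$, because $m<n$. This gives $N_m(H)\equiv N_m(G)\pmod4$, a
contradiction.

So $c=\det B-\det A$ is even. By Equation~(\ref{eq-haf}), each of the two
determinants is congruent to $0$ or $(-1)^{n/2}$ modulo 4. Thus $4\mid c$.
\end{proof}

When $n$ is odd, $c$ is even by Lemma~\ref{lem-haf}. The next lemma is the basic
congruence for both parities.

\begin{lem}
\label{lem-key}
Let $c=2c'$ be even, and put $\tilde\psi=\psi+c'$. Fix $u\neq v$. Let $Q$ and
$\tilde Q$ be the $uv$ entries of $\adj(\lambda I-A)$ and $\adj(\lambda I-B)$,
and write $P(G-u-v;\lambda)\equiv\lambda^\varepsilon\omega^2\pmod2$. Then there
is $\eta\in\F_2[\lambda]$ such that, in $\F_2[\lambda]$,
\begin{equation}
\label{eq-key}
\tilde Q-Q=\lambda^\varepsilon\varphi\eta
\qquad\text{and}\qquad
\tilde\psi\eta^2+\varphi\eta Q+c'\omega^2\equiv0\pmod{\varphi^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $W=P(G-u-v;\lambda)$, $\delta=\tilde Q-Q$ and
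$\tilde P=P+c=\lambda^\varepsilon\varphi^2+2\tilde\psi$. The product $P_uP_v$ is
the same for $G$ and $H$. Subtracting Jacobi's identities for the two graphs, we
find that $\tilde P$ divides $\delta^2+2\delta Q+2c'W$ in $\Z[\lambda]$.

Modulo 2, this says that $\lambda^\varepsilon\varphi^2$ divides $\delta^2$. So
$\delta\equiv\lambda^\varepsilon\varphi\eta\pmod2$ for some $\eta$, and
$\delta^2\equiv\lambda^\varepsilon(\tilde P-2\tilde\psi)\eta^2\pmod4$. Hence
\[
2\bigl(-\lambda^\varepsilon\tilde\psi\eta^2+\lambda^\varepsilon\varphi\eta Q+c'W\bigr)
\in(4,\tilde P).
\]
Since $\Z[\lambda]/(\tilde P)$ is a free abelian group, the expression in
parentheses lies in $(2,\tilde P)$. It remains to reduce modulo 2 and cancel
$\lambda^\varepsilon$.
\end{proof}

\begin{defn}
Let $\pi\ne\lambda$ be irreducible of degree $k$. A {\em two-valued pair} for
$\pi$ is a pair $f,h\in\F_\pi^n$ such that $Af=\theta f$, $Ah=\theta h+\one$, the
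$2k$ components of $f$ and $h$ are linearly independent, and $h_u/f_u$ takes at
most two values on the support of $f$.
\end{defn}

\begin{lem}
\label{lem-c-odd}
Suppose that $n$ is odd and $c\equiv2\pmod4$. Let $\pi\neq\lambda$ be a simple
irreducible factor of $\varphi$ that does not divide $\gamma$. Then there is a
two-valued pair for $\pi$.
\end{lem}
\begin{proof}
We work over $\F_\pi$, with $M=A+\theta I$. The determinant in
Equation~(\ref{eq-galois}) is non-zero, so $M$ has corank exactly 1. Let $f$ span
its kernel. The image of $M$ is $f^\perp$, and $\adj M=\kappa ff^T$ with
$\kappa\neq0$. Since $(\one\cdot f)^2=f\cdot f=0$, there are vectors $h$ and $h'$
with $Mh=\one$ and $Mh'=f$. For every vector $z$ we have
\begin{equation}
\label{eq-zmz}
z\cdot Mz=\theta(\one\cdot z)^2=\theta(h\cdot Mz)^2 .
\end{equation}

We first prove independence. If $h\cdot f=0$, then Equation~(\ref{eq-zmz}) gives
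$h'\cdot f=0$. So $h'$ is in the image of $M$, and there is a Jordan chain of
length 3. This is impossible, because $\theta$ is a root of $P$ of multiplicity 2.
Thus $h\cdot f\neq0$. As $A$ is symmetric and $\one\cdot f=0$, the vector $h$ is
orthogonal to the other conjugates of $f$. Now take a linear relation among the
conjugates of $f$ and $h$. Inner products with the conjugates of $f$ show that no
conjugate of $h$ occurs in it. The relation is then trivial by
Lemma~\ref{lem-eigen}.

Next let $u\neq v$ lie in the support of $f$, and use the notation of
Lemma~\ref{lem-key}. We have $Q(\theta)=\kappa f_uf_v\neq0$. The minor
$\theta\omega(\theta)^2$ is the determinant of $M$ bordered symmetrically by the
unit vectors $e_u$ and $e_v$. Replacing $e_v$ by $y=f_ue_v+f_ve_u$ multiplies
this determinant by $f_u^2$. Since $y\cdot f=0$, we can write $y=Mz$ and clear
$y$ from the border. This gives
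\[
f_u^2\,\theta\,\omega(\theta)^2=
\det\begin{pmatrix}M&e_u&0\\ e_u^T&0&z_u\\ 0&z_u&z\cdot Mz\end{pmatrix}
=\kappa f_u^2\,(z\cdot Mz).
\]
By Equation~(\ref{eq-zmz}), it follows that
$\omega(\theta)^2=\kappa(f_uh_v+f_vh_u)^2$.

Finally, consider the congruence in Equation~(\ref{eq-key}), with $c'$ odd. It
may be differentiated, because $(\varphi^2)'=0$. Evaluating it and its derivative
at $\theta$, we obtain
\[
\tilde\psi\eta^2=\omega^2,\qquad \eta\,(\tilde\psi'\eta+\varphi'Q)=0
\qquad\text{at }\lambda=\theta .
\]
If $h_u/f_u\neq h_v/f_v$, then $\omega(\theta)\neq0$. So $\eta(\theta)\neq0$, and
$\tilde\psi'\eta=\varphi'Q\neq0$ at $\theta$. Therefore
\[
\Bigl(\frac{h_u}{f_u}+\frac{h_v}{f_v}\Bigr)^2
=\kappa\,\frac{\omega(\theta)^2}{Q(\theta)^2}
=\kappa\,\tilde\psi(\theta)\,\frac{\varphi'(\theta)^2}{\tilde\psi'(\theta)^2}.
\]
The right side does not depend on $u$ and $v$, and squaring is injective. So the
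ratios take at most two values.
\end{proof}

\subsection{The adjacency matrix}
\begin{lem}
\label{lem-multiple}
If $4\mid c$, then $g(A)=g(B)$ over $\F_2$ for every multiple $g$ of $\gamma$.
\end{lem}
\begin{proof}
Here Equation~(\ref{eq-key}) says that $\varphi^2$ divides
$\eta(\psi\eta+\varphi Q)$. Suppose that an irreducible polynomial has
multiplicities $r,s,j$ in $\varphi,\psi,\eta$, respectively. If $j+s<r$, then its
multiplicity in $\eta(\psi\eta+\varphi Q)$ is $2j+s<2r$, which is impossible. So
$j\geq r-\min(r,s)$, that is, $\varphi/\gamma$ divides $\eta$. Thus $P$ divides
$\gamma(\tilde Q-Q)$ over $\F_2$.

The two adjugates have the same diagonal. Hence
$g(\lambda)\bigl((\lambda I-A)^{-1}-(\lambda I-B)^{-1}\bigr)$ is a polynomial
matrix over $\F_2$. The coefficient of $\lambda^{-1}$ in its expansion is
$g(A)-g(B)$.
\end{proof}

\noindent{\bf Remark.} Take $g=\lambda$ and use Spier's result quoted above. It
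follows that every graph of even order with $\gamma=1$ is determined by its
polynomial deck.

\medskip
In general, $A$ and $B$ can differ on a subspace associated with the factors of
$\gamma$. Say that an $r$-dimensional subspace of $\F_2^n$ {\em lies on a
quadric} if it is the column space of an $n\times r$ matrix whose rows are all
zeros of one non-zero quadratic form on $\F_2^r$.

\begin{lem}
\label{lem-quadric}
Suppose that $4\mid c$ and $H\neq G$. Let $P=P_0P_1$ over $\F_2$, where $P_0$ and
$P_1$ are coprime and $\gamma\mid P_0$. Then $\ker P_0(A)$ is a nondegenerate
invariant subspace of dimension $\deg P_0\geq1$ that lies on a quadric.
\end{lem}
\begin{proof}
Choose $g$ with $g\equiv1\pmod{P_0}$ and $g\equiv0\pmod{P_1}$. Then $\Pi=g(A)$ is
a symmetric idempotent with image $V_0=\ker P_0(A)$, so $V_0$ is nondegenerate.
Lemma~\ref{lem-multiple}, applied to $1-g$ and $\lambda(1-g)$, shows that
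$g(B)=\Pi$ and $A(I-\Pi)=B(I-\Pi)$. So the non-zero symmetric matrix $E=A+B$ over
$\F_2$ satisfies $E=\Pi E\Pi$. In particular, the form $q_E=q_A+q_B$ is not
identically zero on $V_0$.

Since $4\mid c$, Lemma~\ref{lem-basic} gives
$(A^k)_{uu}\equiv(B^k)_{uu}\pmod4$ for every $k$. Lift $g$ to $\Z[\lambda]$. The
$uu$ entries of $Ag(A)^2$ and $Bg(B)^2$ are congruent modulo 4 to $2q_A(\Pi e_u)$
and $2q_B(\Pi e_u)$, respectively. Thus $q_E(\Pi e_u)=0$ for every $u$.

Let the columns of $X$ be a basis of $V_0$, so that $\Pi=X(X^TX)^{-1}X^T$. The
non-zero quadratic form $t\mapsto q_E(X(X^TX)^{-1}t)$ vanishes on every row of
$X$.
\end{proof}

\section{Reconstruction of almost all graphs}
\label{sec-random}
Let $G$ be chosen uniformly from the labelled graphs on $n$ vertices, where $n$
is large, and put $K=\lceil n^{1/4}\rceil$. Then $A$ is uniform among the
alternating matrices over $\F_2$, that is, the symmetric matrices with zero
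diagonal.

For a fixed $k$-dimensional subspace $Y$, the restriction of $A$ to $Y$ is
uniform among the $2^{kn-k(k+1)/2}$ linear maps $L:Y\to\F_2^n$ with
$y\cdot Ly=0$ for all $y\in Y$. In particular, an isotropic $Y$ is invariant with
probability $2^{-d(n,k)}$, where
\[
d(n,k)=kn-k(3k+1)/2,
\]
and conditionally on this event $A|_Y$ is a uniform endomorphism of $Y$. We will
repeatedly use the bound $\prod_{j\geq1}(1-2^{-j})>1/4$, which gives
$|GL_k(\F_2)|>2^{k^2}/4$.

\begin{lem}
\label{lem-count}
There are at most $8\cdot2^{d(n,k)}$ isotropic subspaces of dimension $k$ in
$\F_2^n$.
\end{lem}
\begin{proof}
We may assume $1\leq k\leq n/2$, and we count ordered bases $b_1,\ldots,b_k$. If
$\one\notin Y$, then $b_i$ is orthogonal to the independent vectors
$\one,b_1,\ldots,b_{i-1}$, so there are at most $2^{n-i}$ choices for it. This
gives at most $4\cdot2^{d(n,k)}$ subspaces.

If $\one\in Y$, take $b_1=\one$. There are at most $2^{n-i+1}$ choices for each
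later $b_i$, and each $Y$ has at least $2^{k^2-k}/4$ such bases. This gives at
most $4\cdot2^{d(n,k)+2k-n}$ subspaces.
\end{proof}

\begin{lem}
\label{lem-divisor}
If $g\in\F_2[\lambda]$ has degree $k$ and $\nu(g)$ distinct irreducible factors,
then
\[
\Pr(g\mid\varphi)\leq8\cdot4^{\nu(g)}2^{-k}.
\]
\end{lem}
\begin{proof}
We claim that if $g\mid\varphi$, then $A$ has characteristic polynomial $g$ on
some isotropic invariant subspace. Suppose that $Y$ is such a subspace for $g_0$,
and that $g_0\pi\mid\varphi$ with $\pi$ irreducible. On the nondegenerate space
$Y^\perp/Y$, the operator $A$ is self-adjoint and satisfies $y\cdot Ay=0$. Its
characteristic polynomial there is $P/g_0^2$, which is divisible by $\pi^2$.

If $\pi\neq\lambda$, the proof of Lemma~\ref{lem-eigen} gives an isotropic
invariant subspace of $Y^\perp/Y$ with characteristic polynomial $\pi$. If
$\pi=\lambda$, we need a non-zero kernel vector $y$ with $y\cdot y=0$. There is
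one if the kernel has dimension at least 2, since $y\mapsto y\cdot y$ is linear.
Otherwise the kernel is spanned by a vector $y=Az$, and $y\cdot y=z\cdot Ay=0$.
The claim follows by induction.

By a theorem of Reiner \cite{reiner1961}, the number of $k\times k$ matrices over
$\F_2$ with characteristic polynomial $g=\prod_i\pi_i^{m_i}$ is
\[
2^{k^2-k}\,\frac{\beta(2,k)}{\prod_i\beta(2^{\deg\pi_i},m_i)},
\qquad\text{where }\beta(q,m)=\prod_{j=1}^m(1-q^{-j}).
\]
This is at most $4^{\nu(g)}2^{k^2-k}$. Now sum over the isotropic subspaces,
using Lemma~\ref{lem-count}.
\end{proof}

\begin{cor}
\label{cor-phi}
With probability $1-2^{-\Omega(K)}$, all of the following hold.
\begin{enumerate}
\item The product $\varphi_0$ of the irreducible factors of $\varphi$ of degree
at most $K$, taken with multiplicity, has degree at most $\sqrt n/5$.
\item Every irreducible factor of $\varphi$ of degree greater than $K$ is simple.
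\item $\varphi$ contains a monomial $\lambda^{2i}$ with $i\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
There are at most $2^d/d$ irreducible polynomials of degree $d$. For $d\leq K$ we
have $\sum_{m\geq1}2^{(1/K-1)dm}\leq7\cdot2^{-d}$. Summing
Lemma~\ref{lem-divisor} over the possible values of $\varphi_0$, we get
\[
\mathbb E\,2^{(\deg\varphi_0)/K}\leq
8\prod_{\deg\pi\leq K}\bigl(1+28\cdot2^{-\deg\pi}\bigr)=K^{O(1)} .
\]
The first item follows by Markov's inequality. The second fails with probability
at most $\sum_{k>K}2^k\cdot32\cdot4^{-k}$.

At most $2^{n/4+2}$ polynomials $g$ of degree $\lfloor n/2\rfloor$ violate the
third item. Each has $\nu(g)=O(n/\log n)$, since only $O(\sqrt n)$ irreducible
polynomials have degree below $\frac12\log_2n$. So the third item fails with
probability at most $2^{-n/4+o(n)}$.
\end{proof}

\begin{lem}
\label{lem-gamma-small}
With probability $1-2^{-\Omega(K)}$, every irreducible factor of $\gamma$ has
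degree at most $K$.
\end{lem}
\begin{proof}
For $S\subseteq VG$, let $Y_S$ consist of the vectors of $Y$ supported in $S$.
Call an isotropic $Y$ {\em split} if $Y=Y_S\oplus Y_{VG-S}$ and $\dim Y_S=|S|/2$
for some $S\neq\emptyset,VG$. For $k\leq n/2$ we have
\[
d(2j,j)+d(n-2j,k-j)-d(n,k)=-j(n-k-j)\leq-\tfrac14\cdot2j(n-2j).
\]
So by Lemma~\ref{lem-count}, the expected number of split invariant subspaces is
at most $64n\sum_{0<s<n}\binom ns2^{-s(n-s)/4}=2^{-\Omega(n)}$.

Now fix an isotropic $Y$ of dimension $k$ that is not split, and condition on
$A|_Y=T$ for some $T:Y\to Y$. Then $A$ is a fixed matrix plus a uniform
alternating matrix $A_0$ with $A_0Y=0$. We claim that the image of the linear map
$A_0\mapsto q_{A_0}|_Y$ has codimension at most 1 in the dual of $Y$.

Suppose that $b\in Y$ satisfies $q_{A_0}(b)=0$ for all $A_0$, and let $S$ be its
support. Taking $A_0=yz^T+zy^T$ with $y,z\in Y^\perp$ gives
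$\sum_{u\in S}y_uz_u=0$. So the projection of $Y^\perp$ to $\F_2^S$ is isotropic.
Its orthogonal complement in $\F_2^S$ is $Y_S$, and therefore
$\dim Y_S\geq|S|/2$. But $Y_S$ is also isotropic, so it is its own orthogonal
complement in $\F_2^S$. The restriction to $S$ of any vector of $Y$ is orthogonal
to $Y_S$, and hence lies in $Y_S$. Thus $Y=Y_S\oplus Y_{VG-S}$. Since $Y$ is not
split, $b$ is $0$ or $\one$. This proves the claim.

It follows that $q_A|_Y=\ell_{Y,T}$ has conditional probability at most
$2^{1-k}$. By Lemmas~\ref{lem-gamma} and~\ref{lem-count}, the probability that
$\gamma$ has an irreducible factor of degree greater than $K$ is at most
$2^{-\Omega(n)}+\sum_{k>K}8\cdot2^{1-k}$.
\end{proof}

\begin{lem}
\label{lem-no-pair}
With probability $1-2^{-\Omega(n)}$, there is no two-valued pair for any
irreducible polynomial of degree greater than $K$.
\end{lem}
\begin{proof}
Fix $\pi$ of degree $k$; we must have $2k\leq n$. Fix also the support of $f$,
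and let $s$ be its size. By Lemmas~\ref{lem-eigen} and~\ref{lem-count}, there are
at most $8\cdot2^{d(s,k)+k^2}=8\cdot2^{ks-k(k+1)/2}$ choices for $f$. Given $f$,
there are at most $2^{2k}\,2^s\,2^{k(n-s)}$ choices for $h$: we choose the two
ratios, their positions, and the entries outside the support.

The equations $Af=\theta f$ and $Ah=\theta h+\one$ prescribe $A$ on a subspace of
dimension $2k$, so they hold with probability at most $2^{-2kn+k(2k+1)}$. Summing
over at most $2^k$ polynomials and $2^n$ supports, we bound the probability for
degree $k$ by
\[
8\cdot2^{2n-kn+3k^2/2+7k/2}\leq8\cdot2^{4n-kn/4}.
\]
The sum of these bounds over $k>K$ is $2^{-\Omega(n)}$.
\end{proof}

\begin{lem}
\label{lem-no-quadric}
With probability $1-2^{-\Omega(n)}$, no nondegenerate invariant subspace of
dimension between $1$ and $\sqrt n/2$ lies on a quadric.
\end{lem}
\begin{proof}
There are $2^{r(r+1)/2}$ quadratic forms on $\F_2^r$, and a non-zero one vanishes
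on at most three quarters of the points. Counting basis matrices and dividing by
$|GL_r(\F_2)|$, we see that at most $4\cdot2^{r(r+1)/2}(3/4)^n2^{r(n-r)}$
subspaces of dimension $r$ lie on a quadric.

A nondegenerate $Y$ is invariant if and only if $z\cdot Ay=0$ for all $y\in Y$
and $z\in Y^\perp$. Since $\F_2^n=Y\oplus Y^\perp$, this has probability
$2^{-r(n-r)}$. Finally,
\[
\sum_{r\leq\sqrt n/2}4\cdot2^{r(r+1)/2}(3/4)^n\leq2^{n/8+o(n)}(3/4)^n=2^{-\Omega(n)}.
\qedhere
\]
\end{proof}

We can now prove the second theorem.

\begin{thm}
\label{thm-almost}
All but a fraction $2^{-\Omega(n^{1/4})}$ of the labelled graphs on $n$ vertices
are determined up to isomorphism by their polynomial decks. In particular, for
these graphs $P(G;\lambda)$ and $ham(G)$ are reconstructible from the polynomial
deck, and hence from $\PD(G)$.
\end{thm}
\begin{proof}
Suppose that $G$ satisfies the conclusions of Corollary~\ref{cor-phi} and
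Lemmas~\ref{lem-gamma-small}, \ref{lem-no-pair} and~\ref{lem-no-quadric}. Let $H$
be any mate of $G$, with $P(H;\lambda)=P+c$.

If $n$ is even, then $4\mid c$ by Lemma~\ref{lem-c-even}. If $n$ is odd, then $c$
is even. Since $\deg\varphi_0<\deg\varphi$, there is an irreducible factor $\pi$
of $\varphi$ of degree greater than $K$. It is simple, it does not divide
$\gamma$, and it has no two-valued pair. So $4\mid c$ by Lemma~\ref{lem-c-odd}.

Let $P_0=\lambda^\varepsilon\varphi_0^2$. Over $\F_2$, it is coprime to $P/P_0$
and divisible by $\gamma$. Its degree is at most $1+2\sqrt n/5\leq\sqrt n/2$. If
$H\neq G$, then Lemma~\ref{lem-quadric} gives a subspace that is excluded by
Lemma~\ref{lem-no-quadric}. Therefore $H=G$.
\end{proof}

\section{Problems and discussion}
Thatte \cite[Section 6]{thatte2005} asked for an expression for $c_n(G)$ as a
polynomial in the coefficients belonging to the induced proper subgraphs.
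Equation~(\ref{eq-main}), with Lemma~\ref{lem-basic}, gives one for even $n$, and
it does not use the partial order on these subgraphs.

Whether $\PD(G)$ determines $P(G;\lambda)$ for every graph of odd order remains
open. The counterpart of Lemma~\ref{lem-square} shows what is missing. A perfect
matching of $G-u$, a perfect matching of $G-v$ and an edge $uv$ together form an
elementary subgraph with exactly one odd cycle. So for odd $n$,
\[
\sum_{uv\in EG}pm(G-u)\,pm(G-v)=\sum_F l(F)\,2^{cyc(F)-1},
\]
where $F$ runs over the spanning elementary subgraphs with exactly one odd cycle,
and $l(F)$ is the length of that cycle. By Theorem~\ref{thm-thatte}, the right
side is $n\cdot ham(G)$ plus known terms. The problem is therefore equivalent to
computing the left side from $\PD(G)$. Unlike $pm(G)^2$, this sum does not
visibly factor.

Theorem~\ref{thm-almost} must have exceptions, because nonisomorphic graphs can
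have the same polynomial deck. Strongly regular graphs with equal parameters are
examples, but they do not answer the question of Cvetkovi\'c and Gutman, since
they are cospectral. We have not tried to optimise the exponent $1/4$, and it
would be interesting to know whether the exceptional fraction is exponentially
small in $n$. It would also be interesting to extend the theorem to random graphs
of other edge densities, where $A$ is no longer uniform modulo 2.

\end{document}
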